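\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shT}{\mathcal{T}}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Syzygy bundles on curves of small degree]
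{Syzygy bundles on complete intersection curves of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a semistable syzygy bundle of forms of degrees $d_1,\dots,d_n$ on $\PP^N$ stays semistable on the generic complete intersection curve as soon as the equations of the curve have degree at least $(d_1+\dots+d_n)/(n-1)$. This bound is optimal and holds in every characteristic. For monomials we extend Brenner's formula for the maximal slope to a combinatorial description of the whole Harder--Narasimhan filtration, valid on $\PP^N$, on generic curves and on Fermat curves. This gives a formula for the tight closure of every primary monomial ideal in generic two-dimensional complete intersection rings of explicit small degree. Up to Frobenius closure the formula holds for every prime characteristic.
\end{abstract}

\maketitle

\noindent
Mathematics Subject Classification (2020): 13A35; 13D02; 14H60; 14J60.

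\section*{Introduction}

Let $I\subset K[X,Y,Z]$ be a primary ideal generated by $n\geq d+1$ monomials of degree $d$. The main theorem of Brenner's paper \cite{brenner} decides by a finite test whether their syzygy bundle on $\PP^2$ is semistable. If it is, then in characteristic $0$ the tight closure of $I$ in $R=K[X,Y,Z]/(G)$ equals
$$ I+R_{\geq d+1} \qquad (*)$$
for generic $G$ of high degree. The required degree comes from a restriction theorem, and it is large. For $60$ monomials of degree $10$, Flenner's theorem asks for $\deg G\geq 1740$. We prove that $\deg G\geq d+1$ is enough, which means $11$ in this example, and that $(*)$ then holds in every characteristic (Corollary \ref{equaldegree}).

This is a special case of results of three kinds.

1) An optimal restriction theorem for syzygy bundles.

2) The Harder--Narasimhan filtration for monomials.

3) Frobenius pull-backs and tight closure.

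\noindent
We describe them in turn, together with the earlier work.

\medskip
1) An optimal restriction theorem for syzygy bundles.

Let $f_1,\dots,f_n$ be primary forms of degrees $d_i$ on $\PP^N$. Their syzygy bundle has slope $-s$, where
$$ s=\frac{d_1+\dots+d_n}{n-1}\,.$$
Our main result (Theorem \ref{restriction}, Corollary \ref{semistable}) implies the following.

\smallskip
\emph{If $\Syz(f_1,\dots,f_n)$ is semistable, then so is its restriction to a general complete intersection curve whose equations have degree $\geq s$.}
\smallskip

\noindent
There is no condition on the characteristic, and the $f_i$ need not be monomials. The bound cannot be lowered, for any $N$ and any value $\lceil s\rceil\geq2$ (Example \ref{sharp}). For unstable bundles the corresponding statement holds for the Harder--Narasimhan filtration.

For $n$ forms of degree $d$ on $\PP^2$ our bound lies between $d$ and $2d$. Flenner's bound \cite{flenner}, which needs characteristic $0$ and was sharpened by Coand\u{a} \cite{coanda}, is about $n^2/2$. Langer's bound \cite{langer}, which applies to every smooth curve, is about $nd^2$. Feyzbakhsh \cite{feyzbakhsh} has a bound for stable sheaves which involves the discriminant and the slopes of subsheaves and quotients. The closest predecessors of our theorem concern the family of all monomials of degree $d$ on a complete intersection of forms of that same degree (\cite[Section 2]{flenner}, \cite[Proposition 2]{coanda}). From them we take the idea of combining the Picard group of the generic curve with a Koszul complex. The new point is that the obstruction to lifting a Koszul cycle from the curve to $\PP^N$ is again a Koszul cycle, and that semistability on $\PP^N$ forces it to vanish.

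\medskip
2) The Harder--Narasimhan filtration for monomials.

Brenner's theorem \cite[Theorem 6.3]{brenner} computes the maximal slope of a monomial syzygy bundle on $\PP^N$. It has been used to construct stable syzygy bundles of all possible ranks \cite{costa, coanda, macias}. We show that the same formula holds on the generic curve, and on explicit Fermat curves, as soon as the equations have degree $\geq-\mu_{\max}$ (Corollary \ref{criterion}). We also determine the remaining slopes. Let $h_J$ be the highest common factor of the $f_i$, $i\in J$, and let $\Pi_m$ be the coarsest partition of $\{1,\dots,n\}$ which minimizes
$$\sum_{J\in\Pi}(m-\deg h_J)\,.$$
Then the sheaves $\bigoplus_{J\in\Pi_m}\Syz(f_i,i\in J)$ form the Harder--Narasimhan filtration (Theorem \ref{monomialhn}).

\medskip
3) Frobenius pull-backs and tight closure.

In characteristic $0$ it follows that the tight closure of a primary monomial ideal agrees in degree $m$ with the ideal $(h_J,\,J\in\Pi_m)$. No semistability is assumed (Theorem \ref{monomialtight}).

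In characteristic $p$ one has to control all Frobenius pull-backs. Langer \cite{langernote} proved a restriction theorem for strong semistability on the generic hypersurface, under a Bogomolov type and a Flenner type degree condition together. Sharper results exist for three equal powers of the variables \cite{brennerstaebler}, and there are inclusion bounds for generic forms \cite{brennerfischbacher}. Tight closure depends only on the position of the slopes relative to the integers. We exploit this in Section \ref{frobeniussection} to reduce to bundles of rank less than the degree of the equations, however large $n$ may be. As a result the formulas for tight closure hold under the same degree bound for every prime $p$, with ideals replaced by their Frobenius closures. If $s$ is an integer, then the restricted bundle is strongly semistable (Corollary \ref{strong}).

Two points remain open. We do not prove strong semistability for nonintegral $s$, and we can omit the Frobenius closure only under the conditions of Lemma \ref{frobeniusclosure}.

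\section{Generic curves and Fermat curves}

Throughout, $K$ is an algebraically closed field, $P=K[X_0,\dots,X_N]$ and $N\geq2$. We consider smooth curves $C=V_+(G_1,\dots,G_{N-1})$ over $K$ or over an extension field, and we put
$$k_j=\deg G_j,\qquad k=\min_j k_j\,.$$
The ring $\bigoplus_m\Gamma(C,\O_C(m))$ is the polynomial ring modulo the $G_j$. \emph{We divide all degrees of sheaves on $C$ by $\deg C$}, so that $\O(1)$ has degree $1$ both on $\PP^N$ and on $C$.

Let $\shE$ be a torsion-free sheaf of rank $r$ on $\PP^N$ or on $C$. We write the slopes of its Harder--Narasimhan quotients, each repeated according to its rank, as $-\nu_1\geq\dots\geq-\nu_r$, and we set $\sigma_t=\nu_1+\dots+\nu_t$. A subsheaf of rank $t$ has degree $\leq-\sigma_t$, with equality for the terms of the filtration.

For a real number $m$ let $\shE_{[m]}$ be the term of the filtration which collects the quotients of slope $\geq-m$. It is the only saturated subsheaf with
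$$\mu_{\min}(\shE_{[m]})\geq-m>\mu_{\max}(\shE/\shE_{[m]})\,,$$
where a condition on the zero sheaf is void. It is also the largest among the subsheaves $\shT$ which maximize $\deg\shT+m\rk\shT$. The filtration is compatible with extensions of the base field \cite[Theorem 1.3.7]{huybrechtslehn} and with finite separable covers of curves.

Let $A$ be the affine space $P_{k_1}\times\dots\times P_{k_{N-1}}$, with function field $L$. The incidence variety
$$Z=\{(G_1,\dots,G_{N-1},x)\in A\times\PP^N:\ G_j(x)=0\text{ for all }j\}$$
is the total space of the vector bundle $\bigoplus_j\shM_j$ on $\PP^N$, where
$$\shM_j=\ker\big(P_{k_j}\otimes\O\longrightarrow\O(k_j)\big)\,.$$
The \emph{generic curve} is the generic fiber of $Z\to A$. It is smooth and geometrically connected over $L$. It misses every closed subset of $\PP^N$ of codimension $\geq2$ which is defined over $K$. The following fact is well known.

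\begin{lemma}\label{picard}
Every invertible sheaf on the generic curve $C$ is a power of $\O_C(1)$. In particular, all bundles on $C$ have integral degree.
\end{lemma}

\begin{proof}
Since $Z$ is smooth, its Picard group maps onto that of $C$. Since $Z$ is a vector bundle over $\PP^N$, its Picard group is generated by $\O(1)$.
\end{proof}

For monomials, symmetry can take the place of genericity. Suppose that $k\neq0$ in $K$, and let $\Lambda\subset\PP^N$ be a line which misses all $V_+(X_\alpha,X_\beta)$, $\alpha\neq\beta$. We call the preimage $C$ of $\Lambda$ under the map $(X_0^k:\dots:X_N^k)$ a \emph{Fermat curve}. It is a complete intersection with all $k_j=k$. It is smooth, because $\Lambda$ meets the branch divisor transversally at smooth points. For $N=2$ an example is $V_+(X^k+Y^k+Z^k)$.

\begin{lemma}\label{fermat}
Let $\shS$ be the syzygy sheaf of a family of monomials and let $C$ be a Fermat curve. Then the determinant of every term of the Harder--Narasimhan filtration of $\shS|_C$ is a power of $\O_C(1)$.
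\end{lemma}

\begin{proof}
The cover $C\to\Lambda$ is Galois. Its group $\Gamma$ multiplies the coordinates by $k$-th roots of unity. The map $(a_i)\mapsto(a_if_i)$ embeds $\shS|_C$ as a $\Gamma$-stable subsheaf of $\O_C^n$. By uniqueness each term $\shT$ of the filtration is $\Gamma$-stable, so $\det\shT$ is $\Gamma$-linearized. By Hilbert's Theorem 90 it has an invariant rational section $\neq0$. The divisor of this section is an integral combination of orbits. An orbit is either an unramified fiber, which belongs to $|\O_C(k)|$, or one of the divisors $C\cap V_+(X_\alpha)\in|\O_C(1)|$.
\end{proof}

\section{Koszul cycles and the restriction theorem}

Let $f_1,\dots,f_n\in P$, $n\geq2$, be forms $\neq0$ of degrees $d_i$. They need not be primary. Their syzygy sheaf
$$\shS=\Syz(f_1,\dots,f_n)=\ker\Big(\bigoplus_{i=1}^n\O(-d_i)\longrightarrow\O\Big)$$
is reflexive of rank $n-1$, and it is a subbundle of $\bigoplus\O(-d_i)$ outside a subset of codimension $\geq2$. In this section $\nu_t$ and $\sigma_t$ refer to $\shS$ on $\PP^N$.

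For a graded $P$-algebra $B$ let $Z_t(B)$ be the module of cycles of the Koszul differential
$$\partial:\ \bigwedge^t\Big(\bigoplus_iB(-d_i)\Big)\longrightarrow\bigwedge^{t-1}\Big(\bigoplus_iB(-d_i)\Big)$$
of the $f_i$. In particular $Z_0(B)=B$.

\begin{lemma}\label{cycles}
For $0\leq t\leq n-1$ and $m<\sigma_t$ we have $Z_t(P)_m=0$.
\end{lemma}

\begin{proof}
Choose an open set $U\subseteq\PP^N$, with complement of codimension $\geq2$, on which $\shS$ and the terms of its Harder--Narasimhan filtration are subbundles of $\bigoplus\O(-d_i)$. On $U$ the kernel of $\partial$ is $\bigwedge^t\shS$, since both are saturated subsheaves and they agree at the generic point. Hence $Z_t(P)_m=\Gamma(U,(\bigwedge^t\shS)(m))$.

Let $\shQ_1,\dots,\shQ_l$ be the Harder--Narasimhan quotients. Then $\bigwedge^t\shS$ has on $U$ a filtration with quotients $\bigotimes_j\bigwedge^{t_j}\shQ_j$, where $\sum t_j=t$. These have slope $\sum t_j\mu(\shQ_j)\leq-\sigma_t$, and they are semistable. In characteristic $0$ this is \cite[Theorem 3.1.4 and Corollary 3.2.10]{huybrechtslehn}. In characteristic $p$, semistable sheaves on $\PP^N$ are strongly semistable \cite{mehtaramanathan}, and tensor products and exterior powers of strongly semistable sheaves are strongly semistable \cite{ramanan}. So for $m<\sigma_t$ the $m$-th twist of each quotient has no section $\neq0$.
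\end{proof}

\begin{lemma}\label{lifting}
Let $G\in B$ be a homogeneous non-zerodivisor of degree $c$. If $Z_t(B/(G))_m\neq0$, then $Z_t(B)_m\neq0$ or $Z_{t-1}(B)_{m-c}\neq0$.
\end{lemma}

\begin{proof}
Lift a cycle $\neq0$ to a homogeneous element $z$ of the Koszul complex over $B$. Then $\partial z=Gw$, where $w$ has degree $m-c$. From $G\,\partial w=\partial\partial z=0$ we get $\partial w=0$. So either $w$ is a cycle $\neq0$, or $w=0$ and $z$ is a cycle $\neq0$.
\end{proof}

\begin{theorem}\label{restriction}
Let $C$ be the generic curve, or let the $f_i$ be monomials and $C$ a Fermat curve. Let $\nu_t'=\nu_t(\shS|_C)$. Then the following hold in every characteristic.
\begin{enumerate}
\item If $\nu_t\leq k$, then $\nu_t'=\nu_t$. If $\nu_t>k$, then $\nu_t'\geq k$.
\item For $m<k$ we have $(\shS|_C)_{[m]}=\shS_{[m]}|_C$.
\item If $k\geq-\mu_{\min}(\shS)$, then the Harder--Narasimhan filtration of $\shS$ restricts to the Harder--Narasimhan filtration of $\shS|_C$.
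\end{enumerate}
\end{theorem}

\begin{proof}
The curve lies in the largest open set $U$ as in the proof of Lemma \ref{cycles}. For a Fermat curve this holds because the complement of $U$ is torus invariant of codimension $\geq2$. So the terms of the filtration of $\shS$ restrict to subbundles of the same rank and degree.

Put $\sigma_t'=\sigma_t(\shS|_C)$, and let $\tau_t$ be the sum of the $t$ smallest entries of the list
$$\nu_1,\dots,\nu_{n-1},\ k_1,\dots,k_{N-1}\,.$$
We claim that
$$\tau_t\leq\sigma_t'\leq\sigma_t\qquad\text{for }0\leq t\leq n-1\,.$$
The second inequality holds if $t$ is the rank of a term of the filtration of $\shS$. Between two such ranks $\sigma_t$ is linear in $t$ and $\sigma_t'$ is convex, so it holds for all $t$.

For the same reason it suffices to prove the first inequality when $t$ is the rank of a term $\shT$ of the filtration of $\shS|_C$. By Lemma \ref{picard} or \ref{fermat} we have $\det\shT\cong\O_C(-m)$ with $m=\sigma_t'$. The inclusion
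$$\det\shT\subseteq\bigwedge^t\shS|_C\subseteq\bigwedge^t\Big(\bigoplus_i\O_C(-d_i)\Big)$$
defines a Koszul cycle $\neq0$ of degree $m$ over the homogeneous coordinate ring of $C$. Apply Lemma \ref{lifting} successively to $G_{N-1},\dots,G_1$, and note that cycles commute with extension of the base field. We obtain a subset $T\subseteq\{1,\dots,N-1\}$ with $|T|\leq t$ such that $Z_{t-|T|}(P)$ is nonzero in degree $m-\sum_{j\in T}k_j$. Lemma \ref{cycles} gives
$$m\geq\sigma_{t-|T|}+\sum_{j\in T}k_j\geq\tau_t\,,$$
which proves the claim.

Let $u$ be the number of indices with $\nu_t\leq k$. For $t\leq u$ we have $\tau_t=\sigma_t$, hence $\sigma_t'=\sigma_t$ and $\nu_t'=\nu_t$. If $u<n-1$, then $\tau_{u+1}=\sigma_u+k$, hence $\nu_{u+1}'\geq k$. This is (i).

By (i), the subbundles $\shS_{[m]}|_C$ and $(\shS|_C)_{[m]}$ have the same rank and degree for $m<k$, and under the assumption of (iii) for all $m$. The second is the largest maximizer of $\deg+m\rk$, so it contains the first and the two are equal.
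\end{proof}

\begin{corollary}\label{semistable}
Let $f_1,\dots,f_n\in P$ be primary forms whose syzygy bundle is semistable on $\PP^N$. Suppose that
$$k_j\geq s=\frac{d_1+\dots+d_n}{n-1}\qquad\text{for }j=1,\dots,N-1\,.$$
Then $\Syz(f_1,\dots,f_n)$ is semistable on the generic curve, and on $V_+(G_1,\dots,G_{N-1})$ for general forms $G_j\in P_{k_j}$.
\end{corollary}

\begin{proof}
All $\nu_t$ are equal to $s$, so Theorem \ref{restriction} applies. The last statement follows from the openness of semistability.
\end{proof}

\begin{example}\label{sharp}
The bound is optimal. Take all $n=\binom{N+d}{N}$ monomials of degree $d\geq1$. Their syzygy bundle is semistable \cite[Corollary 7.1]{brenner}, and $s=d+\frac{d}{n-1}$ lies strictly between $d$ and $d+1$. If a single $k_j$ is smaller than $s$, then $k_j\leq d$ and the monomials are linearly dependent on $C$. This gives a subsheaf $\O_C(-d)\subset\shS|_C$ of slope $>-s$. So for these bundles the condition of Corollary \ref{semistable} is also necessary.
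\end{example}

\section{Harder--Narasimhan filtrations for monomial ideals}

Now let the $f_i$ be monomials. For a nonempty subset $J\subseteq\{1,\dots,n\}$ let $h_J$ be the highest common factor of the $f_i$, $i\in J$, and let $d_J$ be its degree. The sheaf
$$\shS_J=\Syz(f_i,i\in J)=\Syz(f_i/h_J,i\in J)(-d_J)$$
has rank $|J|-1$ and degree $d_J-\sum_{i\in J}d_i$. We recall the main theorem of \cite{brenner}.

\begin{theorem}\label{brennertheorem}
{\rm(}Brenner, see \cite[Theorem 6.3]{brenner}, \cite[Theorem 2.1]{coanda}{\rm)}
In every characteristic we have
$$\mu_{\max}(\shS)=\max_{|J|\geq2}\ \frac{d_J-\sum_{i\in J}d_i}{|J|-1}\,.$$
\end{theorem}

In \cite{coanda} this is proved for distinct monomials without a common factor. It then holds for every family, since a common factor only twists $\shS$, and a repetition $f_i=f_j$ splits off the summand $\shS_{\{i,j\}}$.

\begin{corollary}\label{criterion}
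Let $C$ be the generic curve or a Fermat curve. Suppose that $k\geq(\sum_{i\in J}d_i-d_J)/(|J|-1)$ for at least one $J$ with $|J|\geq2$. Then
$$\mu_{\max}(\shS|_C)=\max_{|J|\geq2}\ \frac{d_J-\sum_{i\in J}d_i}{|J|-1}\,.$$
In particular, $\shS|_C$ is semistable if and only if the maximum is attained for $J=\{1,\dots,n\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{brennertheorem} the assumption says that $\nu_1\leq k$. Apply Theorem \ref{restriction}(i).
\end{proof}

Example \ref{sharp} shows that this degree condition is optimal as well. We turn to the other terms of the filtration. For a partition $\Pi$ of $\{1,\dots,n\}$ put $\shS_\Pi=\bigoplus_{J\in\Pi}\shS_J$. The map $(a_i)\mapsto(\sum_{i\in J}a_if_i/h_J)_{J\in\Pi}$ gives an exact sequence
\begin{equation}\label{quotient}
0\longrightarrow\shS_\Pi\longrightarrow\shS\longrightarrow\Syz(h_J,J\in\Pi)\,.
\end{equation}
The last map is surjective outside the union of the $V_+(X_\alpha,X_\beta)$, because there the $f_i/h_J$, $i\in J$, have no common zero. So in codimension one the quotient is again a monomial syzygy sheaf.

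\begin{theorem}\label{monomialhn}
Let $m$ be a real number. Among the partitions $\Pi$ which minimize $\sum_{J\in\Pi}(m-d_J)$ there is a coarsest one, $\Pi_m$, and
$$\shS_{[m]}=\bigoplus_{J\in\Pi_m}\Syz(f_i,i\in J)\,.$$
The same formula holds on the generic curve and on Fermat curves if $m<k$ or $k\geq-\mu_{\min}(\shS)$.
\end{theorem}

\begin{proof}
Choose $\Pi$ with the least number of blocks such that $\mu_{\min}(\shS_\Pi)\geq-m$. The partition into singletons satisfies this condition, so $\Pi$ exists.

Assume that $\mu_{\max}(\Syz(h_J,J\in\Pi))\geq-m$. By Theorem \ref{brennertheorem} this maximal slope is the slope of $\Syz(h_J,J\in B)$ for some set $B$ of at least two blocks, and this subsheaf is therefore semistable. Let $\Pi'$ arise from $\Pi$ by merging the blocks in $B$. By \eqref{quotient}, the sheaf $\shS_{\Pi'}$ is in codimension one an extension of $\Syz(h_J,J\in B)$ by $\shS_\Pi$. Hence $\mu_{\min}(\shS_{\Pi'})\geq-m$, contrary to the choice of $\Pi$. It follows that $\mu_{\max}(\shS/\shS_\Pi)<-m$, and so $\shS_\Pi=\shS_{[m]}$.

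For an arbitrary partition $\Pi'$ we have
$$\deg\shS_{\Pi'}+m\rk\shS_{\Pi'}=\sum_{i=1}^n(m-d_i)-\sum_{J\in\Pi'}(m-d_J)\,.$$
As $\shS_{[m]}$ is the largest maximizer of $\deg+m\rk$, the partition $\Pi$ minimizes the last sum, and every minimizer $\Pi'$ satisfies $\shS_{\Pi'}\subseteq\shS_\Pi$. This inclusion means that $\Pi'$ refines $\Pi$. The statement about curves follows from Theorem \ref{restriction}.
\end{proof}

\begin{remark}\label{twod}
For primary monomials the condition $k\geq-\mu_{\min}(\shS)$ thus means that $\sum_{J\in\Pi}(k-d_J)\geq k$ for every partition $\Pi$. It always holds for $k\geq2\max d_i$, since $\shS$ is a quotient of $\bigoplus_{i<j}\O(-d_i-d_j)$.
\end{remark}

\section{Frobenius pull-backs on the generic curve}
\label{frobeniussection}

In this section $K$ has characteristic $p>0$, $C$ is the generic curve over $L$, and $F$ is its absolute Frobenius morphism. Theorem \ref{restriction} is of no use for $F^{e*}\shS=\Syz(f_1^q,\dots,f_n^q)$, $q=p^e$, because the degrees grow with $q$. Following Langer \cite{langernote}, we use instead the canonical connection on a Frobenius pull-back along the whole incidence variety. We need three lemmas. The idea of the first is taken from Moriwaki \cite[Section 7]{moriwaki}.

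\begin{lemma}\label{tensor}
Let $\shF$ and $\shQ$ be bundles on $C$, with $\shF$ strongly semistable of degree $0$. Then $\mu_{\max}(\shF^\vee\otimes\shQ)\leq\mu_{\max}(\shQ)$.
\end{lemma}

\begin{proof}
We may work over $\bar L$ and assume that $a=\rk\shF\geq2$. Let $\shA\neq0$ be a semistable subbundle of $\shF^\vee\otimes\shQ$, and let $\pi:Y\to C$ be the bundle of lines in $\shF$. We get a map $\pi^*\shA\otimes\O_Y(-1)\to\pi^*\shQ$ which is nonzero on a dense open set.

The class $\xi$ of $\O_Y(1)$ is nef \cite{miyaoka} and $\xi^a=0$. Let $\eta$ be the class of $\pi^*\O_C(1)$. For rational $\epsilon>0$ the class $\xi+\epsilon\eta$ is ample. Let $D$ be the intersection of $a-1$ general members of a very ample multiple of it. This is a smooth connected curve which meets the open set above. It meets a given fiber of $\pi$ transversally, so $D\to C$ is separable. Since $\xi\cdot D=(a-1)\epsilon\,\eta\cdot D$, comparing slopes on $D$ gives $\mu(\shA)-(a-1)\epsilon\leq\mu_{\max}(\shQ)$. Now let $\epsilon$ tend to $0$.
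\end{proof}

Let $\shM$ be the kernel of $\Gamma(C,\O_C(l))\otimes\O_C\to\O_C(l)$, where $l\geq1$. Green's vanishing theorem states that
$$\Gamma\Big(C,\big(\textstyle\bigwedge^u\shM\big)(i)\Big)=0\qquad\text{for }u\geq h^0(\O_C(i))\,.$$
See \cite[Theorem 3.a.1]{green}, and \cite[Lemma 1.2]{coanda} for a proof in any characteristic.

\begin{lemma}\label{nomaps}
Let $\shF$ be strongly semistable of degree $0$ and rank $a\geq1$, and let $\shQ$ be a bundle of rank $b\geq1$ with $\mu_{\max}(\shQ)<0$. If $a+b\leq k$, then $\Hom(\shM_j|_C\otimes\shF,\shQ)=0$ for all $j$.
\end{lemma}

\begin{proof}
Lemma \ref{picard} gives $\mu_{\max}(\shQ)\leq-1/b$, so $\mu_{\max}(\shF^\vee\otimes\shQ)\leq-1/b$ by Lemma \ref{tensor}. Put $l=k_j$ and $H(i)=h^0(\O_C(i))$. The bundle $\shM_j|_C$ is the direct sum of $\shM$ and a trivial bundle, and the latter has no nonzero map to $\shF^\vee\otimes\shQ$.

Assume that there is a nonzero map $\shM\to\shF^\vee\otimes\shQ$. Let its image have rank $t$ and degree $-e$. Then $t\leq ab$ and $t\leq eb$. So $c=\min(a,e)$ is a positive integer with
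$$t\leq cb\,.$$
The kernel has rank $u=H(l)-1-t$, and by Lemma \ref{picard} its determinant is $\O_C(e-l)$. Hence $(\bigwedge^u\shM)(l-e)$ has a section $\neq0$, and so has $(\bigwedge^u\shM)(l-c)$. Green's theorem gives $u<H(l-c)$, that is,
$$t\geq H(l)-H(l-c)\,.$$
The difference $H(i)-H(i-1)$ is the Hilbert function of a hyperplane section of $C$. For $i\geq0$ it increases strictly until it reaches $\deg C\geq k$, so it is at least $\min(i+1,k)$. For $l-c<i\leq l$ this is at least $k-c+1\geq k-a+1>b$. Therefore $t>cb$, a contradiction.
\end{proof}

By Lemma \ref{picard}, a hyperplane section of $C$ is a single reduced closed point $x$, of degree $1$ in our normalization. We write $\O_x$ for its structure sheaf.

\begin{lemma}\label{modify}
Let $\shE$ be a bundle on $C$ with $\mu_{\min}(\shE)\geq0$ and $\deg\shE>0$. Let $x$ be a hyperplane section, and let $\shE\to\O_x$ be a map which is nonzero on the maximal destabilizing subbundle $\shE_1$. Then its kernel $\shE'$ satisfies $\deg\shE'=\deg\shE-1$ and $\mu_{\min}(\shE')\geq0$.
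\end{lemma}

\begin{proof}
A quotient bundle of $\shE'$ has the form $\shE'/(\shK\cap\shE')\subseteq\shE/\shK$ for a subbundle $\shK\subseteq\shE$. Its degree is at least $\deg(\shE/\shK)-1$. So only the case $\deg(\shE/\shK)=0$ needs attention. Then $\shE/\shK$ is semistable, and $\mu(\shE_1)>0$ forces $\shE_1\subseteq\shK$. Hence $\shK+\shE'=\shE$, and the quotient is $\shE/\shK$ itself.
\end{proof}

\begin{proposition}\label{lowrank}
Let $\shE$ be a bundle on $C$ of rank $\leq k$. Then $(F^*\shE)_{[0]}=F^*(\shE_{[0]})$. In particular, each of the properties $\mu_{\min}\geq0$ and $\mu_{\max}<0$ passes from $\shE$ to all $F^{e*}\shE$.
\end{proposition}

\begin{proof}
We use induction on the rank. Put $\shF=(F^*\shE)_{[0]}$ and $\shQ=F^*\shE/\shF$. It is enough to show that $\shF=F^*\shE'$ for a subbundle $\shE'\subseteq\shE$, since then $\mu_{\min}(\shE')\geq0>\mu_{\max}(\shE/\shE')$. We may assume that $\shF\neq0$ and $\shQ\neq0$.

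The scheme $C$ is a localization of the smooth $K$-variety $Z$. So $F^*\shE$ carries a canonical connection with values in $\Omega_{Z/K}|_C$, and by Cartier descent \cite[Theorem 5.1]{katz} every horizontal subbundle is a pull-back. We must therefore show that the $\O_C$-linear second fundamental form
$$\theta:\ T_Z|_C\otimes\shF\longrightarrow\shQ$$
is zero. There is an exact sequence
$$0\longrightarrow\bigoplus_j\shM_j|_C\longrightarrow T_Z|_C\longrightarrow T_{\PP^N}|_C\longrightarrow0\,.$$
Repeated use of Lemma \ref{modify} gives a semistable subsheaf $\shF'\subseteq\shF$ of degree $0$ and of the same rank as $\shF$. By the induction hypothesis $\shF'$ is strongly semistable. By Lemma \ref{nomaps}, $\theta$ vanishes on $\shM_j|_C\otimes\shF'$, hence on $\shM_j|_C\otimes\shF$. So it factors through $T_{\PP^N}|_C\otimes\shF$. Since $T_{\PP^N}$ is globally generated and $\Hom(\shF,\shQ)=0$, we get $\theta=0$.
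\end{proof}

For syzygy bundles we can now replace the condition on the rank by a condition on the twist. If $g_1,\dots,g_l$ are forms $\neq0$ on $C$ of degrees $e_i$, then the image of $\bigoplus\O_C(m-e_i)\to\O_C(m)$ has degree $\leq m$. Hence
\begin{equation}\label{count}
\sum_{i=1}^l(m-e_i)\leq m+\deg\big(\Syz(g_1,\dots,g_l)(m)\big)\,.
\end{equation}

\begin{theorem}\label{nef}
Let $g_1,\dots,g_l$, $l\geq2$, be forms $\neq0$ on $C$, let $m\leq k$ be an integer and let $\shE=\Syz(g_1,\dots,g_l)(m)$. If $\mu_{\min}(\shE)\geq0$, then $\mu_{\min}(F^{e*}\shE)\geq0$ for all $e$.
\end{theorem}

\begin{proof}
Suppose that $\deg\shE>0$. Choose $i$ such that the projection $\shE_1\to\O_C(m-e_i)$ is nonzero, and a linear form $y$ such that this map does not vanish at $x=C\cap V_+(y)$. The kernel of $\shE\to\O_x(m-e_i)$ is isomorphic to
$$\Syz(g_1,\dots,yg_i,\dots,g_l)(m)\,.$$
By Lemma \ref{modify} it satisfies the hypothesis. As it has the same rank as $\shE$, the conclusion for it implies the conclusion for $\shE$. So we may assume that $\shE$ has degree $0$, and then it is semistable.

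All projections $\shE\to\O_C(m-e_i)$ are nonzero, so $e_i\leq m$ for all $i$. By \eqref{count} the set $J=\{i:e_i<m\}$ has at most $m$ elements. The image of the projection $\shE\to\bigoplus_{i\notin J}\O_C$ has degree $\geq0$ and lies in a trivial bundle, so it is trivial. The kernel $\Syz(g_i,i\in J)(m)$ is thus zero or semistable of degree $0$, and its rank is less than $k$. By Proposition \ref{lowrank} it is strongly semistable, and so is the extension $\shE$.
\end{proof}

\begin{corollary}\label{strong}
In the situation of Corollary \ref{semistable}, all Frobenius pull-backs of $\shS(\lceil s\rceil)|_C$ have minimal slope $\geq0$. If $s$ is an integer, then $\shS$ is strongly semistable on the generic curve.
\end{corollary}

\begin{proof}
Apply Theorem \ref{nef} with $m=\lceil s\rceil\leq k$.
\end{proof}

\section{Applications to tight closure}

The \emph{generic ring} is $R=\bar L[X_0,\dots,X_N]/(G_1,\dots,G_{N-1})$, where the $G_j$ are the equations of the generic curve. A \emph{Fermat ring} is the homogeneous coordinate ring of a Fermat curve. These are normal two-dimensional domains. We write $\mathfrak a^\star$ for the tight closure of an ideal $\mathfrak a\subseteq R$. As in \cite{brenner}, this means solid closure in characteristic $0$. In characteristic $p$ the Frobenius closure is
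$$\mathfrak a^F=\{f\in R:\ f^q\in\mathfrak a^{[q]}\text{ for some }q=p^e\}\subseteq\mathfrak a^\star\,,$$
and in characteristic $0$ we put $\mathfrak a^F=\mathfrak a$. Both closures of a homogeneous ideal are homogeneous, and $h\,\mathfrak a^\star\subseteq(h\mathfrak a)^\star$ for $h\in R$.

\emph{In the statements of this section, $R$ is the generic ring in any characteristic, or a Fermat ring in characteristic $0$.} In the next two lemmas $g_1,\dots,g_l\in P$, $l\geq2$, are forms of degrees $e_i$ which are nonzero on $C$ and have no common zero there. We put $\mathfrak a=(g_1,\dots,g_l)R$ and $\shE=\Syz(g_1,\dots,g_l)(m)|_C$, where $m\leq k$ is an integer.

\begin{lemma}\label{slopecriteria}
\begin{enumerate}
\item If $\mu_{\min}(\shE)\geq0$, then $R_m\subseteq\mathfrak a^\star$.
\item If $\mu_{\max}(\shE)<0$, then $(\mathfrak a^\star)_m=(\mathfrak a^F)_m$.
\end{enumerate}
\end{lemma}

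\begin{proof}
In characteristic $0$ these are Brenner's inclusion and exclusion theorems \cite[Sections 6 and 7]{brennerslope}, which hold for every $m$ in every normal standard-graded domain of dimension two. So let the characteristic be $p$.

(i) Choose an integer $c\geq0$ with $c>\deg\omega_C$. By Theorem \ref{nef} and Serre duality, $H^1(C,(F^{e*}\shE)(c))=0$ for all $e$. Hence $R_{qm+c}\subseteq\mathfrak a^{[q]}$ for all $q$, which gives $R_m\subseteq\mathfrak a^\star$.

(ii) Put $J=\{i:e_i<m\}$ and $\shE_J=\Syz(g_i,i\in J)(m)|_C$. If $\shE_J\neq0$, then $\mu_{\max}(\shE_J)<0$, and \eqref{count} gives $|J|<m\leq k$. By Proposition \ref{lowrank} all $F^{e*}\shE_J$ have negative maximal slope.

We now work over $\bar L$. For elements $u_1,\dots,u_c\in R_m$ put
$$\shE'=\Syz(g_i\text{ with }e_i\leq m;\ u_1,\dots,u_c)(m)\,.$$
We claim that $\shN_e=(F^{e*}\shE')_{[0]}$ is a trivial bundle, possibly zero, for every $e\geq0$. The components belonging to the generators of degree $m$ define a map from $\shN_e$ to a trivial bundle. Its image has degree $\geq0$ and is therefore trivial. Its kernel then has degree $\geq0$ and lies in $F^{e*}\shE_J$, so it is zero. This proves the claim.

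Let $f\in(\mathfrak a^\star)_m$, and take $c=1$ and $u_1=f$. There is a homogeneous $z\neq0$ with $zf^q\in\mathfrak a^{[q]}$ for all $q$. For large $q$ the generators of degree $>m$ do not contribute. So $(F^{e*}\shE')(\deg z)$ has a section with last component $z$ for all large $e$.

By \cite[Theorem 2.7]{langer} there is an $e_0$ such that the Harder--Narasimhan quotients of $F^{e_0*}\shE'$ are strongly semistable. For large $e$ the section lies in $(F^{(e-e_0)*}\shN_{e_0})(\deg z)$, because the maximal slope of the quotient tends to $-\infty$. Hence the last projection $\shN_{e_0}\to\O$ is nonzero. As $\shN_{e_0}$ is trivial, it has a global section with last component $1$. This says that $f^{q_0}\in\mathfrak a^{[q_0]}$ for $q_0=p^{e_0}$.
\end{proof}

\begin{lemma}\label{frobeniusclosure}
Let the characteristic be $p$, let $\mu_{\max}(\shE)<0$, and put $\kappa=\max(0,\sum k_j-N-1)$. Each of the following conditions implies that $(\mathfrak a^F)_m=\mathfrak a_m$.
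\begin{enumerate}
\item No $g_i$ has degree $<m$.
\item $k\geq\binom{m+N}{N}$.
\item $p>(l-1)^2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $f\in R_m$, a relation $f^q=\sum a_ig_i^q$ has constant coefficients, and we can take its $q$-th root.

(ii) Since $\shE$ has no section $\neq0$, the map $\bigoplus R_{m-e_i}\to R_m$ is injective. Let $u_1,\dots,u_c$ be monomials which form a basis of its cokernel, and define $\shE'$ as in the preceding proof. This bundle is defined over $L$, it has rank $<\dim R_m\leq k$, and it has no section $\neq0$. As $\shN_0$ is trivial, we get $\shN_0=0$. By Proposition \ref{lowrank} no $F^{e*}\shE'$ has a section $\neq0$. So no nontrivial linear combination of the $u_i$ lies in $\mathfrak a^F$.

(iii) This is the usual argument for large $p$. Let $r=l-1$. Every bundle $\shT$ of rank $r$ on $C$ satisfies $\mu_{\max}(F^*\shT)\leq p\,\mu_{\max}(\shT)+(r-1)\kappa$, see \cite{sun}. Starting from $\mu_{\max}(\shE)\leq-1/r$ we get $\mu_{\max}(F^{e*}\shE)\leq-\kappa-1/r$ for all $e\geq1$. Hence $F^{e*}\shE\otimes\omega_C$ has no section $\neq0$. Over $\bar L$, the exact sequence $0\to\O\to F_*\O\to F_*\omega$ now shows that all maps $H^1(F^{(e-1)*}\shE)\to H^1(F^{e*}\shE)$ are injective. An element $f\in R_m$ outside $\mathfrak a$ has a nonzero class in $H^1(\shE)$. The pull-backs of this class stay nonzero, so $f^q\notin\mathfrak a^{[q]}$.
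\end{proof}

\begin{theorem}\label{semistabletight}
Let $f_1,\dots,f_n\in P$ be primary forms with semistable syzygy bundle, and suppose that $k\geq s=(d_1+\dots+d_n)/(n-1)$. Then in the generic ring, in every characteristic,
$$(f_1,\dots,f_n)^\star=(f_1,\dots,f_n)^F+R_{\geq s}\,.$$
For monomials in characteristic $0$ the same holds in Fermat rings.
\end{theorem}

\begin{proof}
The bundle is semistable on $C$ by Theorem \ref{restriction}. Apply Lemma \ref{slopecriteria}(i) with $m=\lceil s\rceil\leq k$, and Lemma \ref{slopecriteria}(ii) with $m<s$.
\end{proof}

\begin{corollary}\label{equaldegree}
Let $f_1,\dots,f_n\in P$ be $n\geq d+1$ primary forms of degree $d\geq1$ with semistable syzygy bundle. If $k\geq d+1$, then in the generic ring, in every characteristic,
$$(f_1,\dots,f_n)^\star=(f_1,\dots,f_n)+R_{\geq d+1}\,.$$
\end{corollary}

\begin{proof}
Here $d<s\leq d+1$. In the degrees $m\leq d$ we can use Lemma \ref{frobeniusclosure}(i).
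\end{proof}

For monomials we can drop the assumption of semistability.

\begin{theorem}\label{monomialtight}
Let $f_1,\dots,f_n$ be primary monomials, and let $\Pi_m$ be as in Theorem \ref{monomialhn}. Suppose that $k\geq-\mu_{\min}(\shS)$, which holds for example if $k\geq2\max d_i$. Then for every $m$
$$\big((f_1,\dots,f_n)^\star\big)_m=\big((h_J,\ J\in\Pi_m)^F\big)_m\,.$$
For $m<k$ this is true without any assumption on $k$.
\end{theorem}

\begin{proof}
If $m\geq k\geq-\mu_{\min}(\shS)$, then $\Pi_m$ has a single block and the right-hand side is $R_m$. So the case $m>k$ follows from the case $m=k$, and we may assume that $m\leq k$. Put $I=(f_1,\dots,f_n)R$.

Let $J\in\Pi_m$ with $|J|\geq2$. By Theorem \ref{monomialhn} the bundle $\Syz(f_i/h_J,i\in J)(m-d_J)|_C$ has minimal slope $\geq0$. The $f_i/h_J$ have no common zero on $C$. So Lemma \ref{slopecriteria}(i) gives
$$h_JR_{m-d_J}\subseteq h_J\,(f_i/h_J,i\in J)^\star\subseteq I^\star\,.$$
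For $|J|=1$ we have $h_J\in I$. This proves the inclusion $\supseteq$ in characteristic $0$.

In characteristic $p$, let $f\in R_m$ and $f^{q_0}=\sum a_Jh_J^{q_0}$ with $a_J\in R_{q_0(m-d_J)}$. The proof of Lemma \ref{slopecriteria}(i) provides a $c$ such that $h_J^qR_{q(m-d_J)+c}\subseteq I^{[q]}$ for all $J\in\Pi_m$ and all $q$. Hence $R_cf^q\subseteq I^{[q]}$ for $q\geq q_0$, and $f\in I^\star$.

For the other inclusion we may assume that $\Pi_m$ has at least two blocks. By \eqref{quotient} and Theorem \ref{monomialhn}, the bundle $\Syz(h_J,J\in\Pi_m)(m)|_C$ has negative maximal slope. Since $I\subseteq(h_J,J\in\Pi_m)$, the inclusion follows from Lemma \ref{slopecriteria}(ii).
\end{proof}

In both theorems the Frobenius closure may be omitted if $p>(n-1)^2\kappa$. For every $p$ it may be omitted in the degrees $m$ with $\binom{m+N}{N}\leq k$.

\section{Examples and questions}

\begin{example}
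Let $I=(X^6,X^4Y^2,X^4Z^2,Y^7,Z^7)$. For $m<7$ the partition $\Pi_m$ consists of singletons. For $7\leq m<9$ the first three monomials form a block with common factor $X^4$, and for $m\geq9$ there is only one block. So the syzygy bundle is unstable, with $(\nu_1,\dots,\nu_4)=(7,7,9,9)$. In characteristic $0$ we obtain
$$I^\star=I+(X^5YZ)+R_{\geq9}$$
in $R=K[X,Y,Z]/(X^k+Y^k+Z^k)$ for every $k\geq9$.
\end{example}

\begin{example}
The bundle $\Syz(X^d,Y^d,Z^d)$ is semistable on the Fermat curve of degree $k\geq3d/2$, in every characteristic not dividing $k$. For $d\leq k<3d/2$ the equation of the curve is a destabilizing syzygy, so the bound is attained here too. For $d=2$ and $k=3$, Theorem \ref{semistabletight} gives the characteristic $0$ case of Singh's inclusion $XYZ\in(X^2,Y^2,Z^2)^\star$ \cite{singh}.

Now take $d=4$ and $k=7$. Brenner and Katzman \cite{brennerkatzman} showed that $X^3Y^3\notin(X^4,Y^4,Z^4)^\star$ in the Fermat ring if $p\equiv2\bmod7$, although $s=6\leq k$. So in positive characteristic Theorem \ref{semistabletight} does not extend to Fermat rings. In the generic ring of degree $7$ the inclusion holds for every $p$.
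\end{example}

\begin{question}
Is the restriction to the generic curve in Corollary \ref{semistable} strongly semistable also when $s$ is not an integer? For the family of all monomials of one degree this is closely related to \cite[Question 1.4]{coanda}.
\end{question}

\begin{question}
Can the Frobenius closure in Theorems \ref{semistabletight} and \ref{monomialtight} be omitted for every $p$, with no further condition on $k$?
\end{question}

\end{document}
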